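# Lower bounds for high and low moments of the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Heap–Soundararajan lower bound for the $2k$-th moment of $\zeta(\frac12+it)$ at both ends of its range, unconditionally. For large real $k$, our constant exceeds those of Conrey–Ghosh and Soundararajan by a factor of at least $3.56^{k^2}$. For $0<k\le1$, we obtain the constant conjectured by Keating and Snaith up to a factor $e^{O(k^2)}$.

## 1. Introduction

Put
$$M_k(T)=\frac1T\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt,\qquad C_k(T)=\frac{M_k(T)}{(\log T)^{k^2}}.$$
Keating and Snaith [KS] conjectured that $C_k(T)\to a_kg_k$, where
$$a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j},\qquad g_k=\frac{\mathrm G(1+k)^2}{\mathrm G(1+2k)},$$
and $\mathrm G$ is Barnes' function. We write $\gamma_0$ for Euler's constant.

### Previous results

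Following work of Ramachandra, Heath-Brown [HB] and Radziwiłł–Soundararajan [RaS], Heap and Soundararajan [HS] proved that, uniformly for $(\log T)^{-1/2}\le k\le(\log T)^{1/2-\delta}$,
$$C_k(T)\gg k\quad(k\le1),\qquad C_k(T)\ge\big(Ck^2\log(ek)\big)^{-k^2}\quad(k\ge1),$$
with an unspecified constant $C$. Arguin and Creighton [AC] recovered the second bound for fixed $k$ from large deviations. Gun, Kumar and Thakur [GKT] extended the method to general $L$-functions, without tracking the dependence on $k$.

The best explicit constants for large fixed $k$ are multiples of $c_k=a_k/\Gamma(k^2+1)$, usually stated for the interval $[0,T]$.

- Conrey and Ghosh [CGh] obtained $c_k$ on the Riemann Hypothesis (RH). This is unconditional for integer $k$ [BR].
- Soundararajan [So1] obtained $2c_k$ for integers $k\ge2$.
- Durkan and Page [DP] obtained larger multiples for several integers $k\le11$, and note that their bounds approach Soundararajan's as $k\to\infty$. For $k=3$ see also Wang [W].

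Since $\log a_k=-k^2\log(2e^{\gamma_0}\log k)+o(k^2)$ by [CGo], we have
$$c_k=\Big(\frac{e+o(1)}{2e^{\gamma_0}\,k^2\log k}\Big)^{k^2}\qquad(k\to\infty).\tag{1}$$

For small $k$, both [HS] and [AC] remark that their methods can give $C_k(T)\gg1$. As reported in [HS], Laurinčikas proved $C_k(T)\to1$ when $(\log\log T)^{-1/2}\ll k=o(1)$. On RH, for fixed $k$, [CGh] gives the constant $c_k=1+O(k^2)$.

### New results

Both theorems are unconditional, and $k$ is real.

**Theorem 1.** For every $\varepsilon\in(0,1)$ there are $k_0,c>0$ such that, whenever $k\ge k_0$ and $k^2\log k\le c\log T$,
$$M_k(T)\ge\Big(\frac{(e-\varepsilon)\log T}{k^2\log k}\Big)^{k^2}.$$

By (1), this gives
$$\liminf_{T\to\infty}C_k(T)\ge\big(2e^{\gamma_0}-o(1)\big)^{k^2}\frac{a_k}{\Gamma(k^2+1)}\qquad(k\to\infty),$$
where $2e^{\gamma_0}=3.562\ldots$. Dyadic summation gives the same bound on $[0,T]$. Thus Soundararajan's factor $2$ is replaced by $3.56^{k^2}$ for all large $k$. To my knowledge this is new even for integer $k$, and even on RH. The range of uniformity also grows from $(\log T)^{1/2-\delta}$ to a constant multiple of $\sqrt{\log T/\log\log T}$.

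**Theorem 2.** There is an absolute constant $C$ such that, for large $T$ and $1/\log T\le k\le1$,
$$M_k(T)\ge e^{-Ck^2}(\log T)^{k^2}.$$

Since $a_kg_k=1+O(k^2)$, this is the conjectured lower bound with relative error $O(k^2)$. I know of no earlier unconditional bound of this accuracy.

Theorem 1 does not reach the conjectured size $(k\log k)^{-k^2}e^{O(k^2)}$ of the constant. We do not compute $k_0$, and we claim no improvement for $1<k<k_0$.

### Method and credit

Theorem 1 uses a twisted first moment and Hölder's inequality, as in [RuS, RaS, HS], with the primes split into ranges as in [Ha, HS]. The new ingredient is the weight on the large primes.

Think of a normalized prime sum $Y$ as a complex Gaussian. The weight $|Y|^{4n}$ moves $|Y|^2$ to about $2n$. The Laguerre weight $L_n(|Y|^2)^2$ has the same degree but reaches $4n$. This gives the factor $2^{k^2}$, and was suggested by the gain of $\sqrt2$ for Gál sums in [BT]. The factor $e^{\gamma_0k^2}$ comes from optimizing how the available length is shared among the primes, in the spirit of the resonance method [So2].

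Theorem 2 uses Jensen's inequality in place of Hölder's. Zeros off the critical line then contribute with a favourable sign, up to a small error. We bound this error by a weighted zero-density estimate, proved by Selberg's method.

## 2. Preliminaries

Throughout, $T$ is large and $\mathcal L=\log T$. A quantity is *negligible* if it is $O(e^{-\mathcal L^2/2})$. Set $\Delta=T/\mathcal L^3$ and $I=[T+\Delta\mathcal L,\,2T-\Delta\mathcal L]$, and define
$$\Phi(t)=\frac1{\sqrt\pi\,\Delta|I|}\int_Ie^{-(t-\tau)^2/\Delta^2}d\tau,\qquad \langle F\rangle=\int_{\mathbb R}F(t)\Phi(t)\,dt.$$
Inside $\langle\cdot\rangle$, the symbol $\zeta$ means $\zeta(\frac12+it)$. Put $\Psi(s)=\Phi(-i(s-\frac12))$.

The function $\Phi$ is entire. On $\mathbb R$ it is a probability density bounded by $1/|I|$, and $|\langle e^{i\lambda t}\rangle|\le e^{-\Delta^2\lambda^2/4}$. For real $t$ and $|\eta|\le2$,
$$\Phi(t+i\eta)=\Phi(t)+O\Big(\frac1{T\Delta}\Big).\tag{2}$$
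If moreover $t$ is at distance $d>0$ from $[T,2T]$, then
$$\Phi(t+i\eta)\ll\Delta^{-1}e^{-\mathcal L^2-d^2/\Delta^2}.\tag{3}$$
Since $\zeta(\frac12+it)\ll1+|t|$, it follows that for $0<k\le\sqrt{\mathcal L}$,
$$M_k(T)\ge(1-2\mathcal L^{-2})\langle|\zeta|^{2k}\rangle-O(e^{-\mathcal L^2/2}).\tag{4}$$

Let $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. For a series $F=\sum_{a,b}c(a,b)X(a)\overline{X(b)}$, put $\|F\|=\sum|c(a,b)|$. We also regard $F$ as a function of $t$ by substituting $X(n)=n^{-it}$.

Call $F$ *admissible* if $\|F\|\le T^{10}$ and only $b\le T/\mathcal L^5$ occur. There is no restriction on $a$.

**Lemma 1.** If $F$ is admissible and $|u_n|\le1$, then up to negligible errors
$$\sum_nu_n\langle X(n)F\rangle=\sum_nu_n\mathbb E[X(n)F],\qquad\langle\zeta F\rangle=\sum_n\frac{\mathbb E[X(n)F]}{\sqrt n}.$$
In particular, $\langle F\rangle-\mathbb EF$ is negligible.

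*Proof.* Let $b\le T/\mathcal L^5$. If $a\ne b$, then $\Delta|\log(a/b)|\ge\Delta/(2b)\ge\mathcal L^2/2$. If $a>3b$, then $|\langle(b/a)^{it}\rangle|\le(b/a)^{\Delta^2/4}$. Hence $\sum_{a\ne b}|\langle(b/a)^{it}\rangle|\ll e^{-\mathcal L^3}$, which gives the first formula.

For the second, move the integral of $\zeta(s)(b/a)^{s-1/2}\Psi(s)$ to $\Re s=2$, expand $\zeta$, and move each term back. By (3), the pole contributes $O(e^{-\mathcal L^2})$. Now apply the first formula. ∎

For series in the $X(n)$ alone, write $A\preceq B$ if each coefficient of $A$ is nonnegative and at most the corresponding coefficient of $B$. This relation is preserved by products.

**Lemma 2.** Let $S=\sum s_pX(p)$ be a finite sum with $s_p>0$, and put $V=\sum s_p^2$. Let $K\ge4V$ be a positive integer. Write
$$w=1+S/K,\qquad w^K=\sum\alpha(n)X(n),\qquad Z=\mathbb E|w|^{2K}=\sum\alpha(n)^2.$$
Let $v_p(n)$ be the exponent of $p$ in $n$. Then:

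(a) $\log Z\ge V-\frac12\sum s_p^4-4(V+V^2)/K$.

(b) $\sum_nv_p(n)\alpha(n)^2\le s_p^2Z$ for each $p$.

(c) $\mathbb E[w^{K-1}\overline w^K]\ge(1-V/K)Z$.

*Proof.* The multinomial theorem gives
$$\alpha(n)=\prod_{p^j\|n}\frac{s_p^j}{j!}\prod_{0\le i<\Omega(n)}\Big(1-\frac iK\Big)\ge0.$$
Thus $\alpha(pm)\le s_p\alpha(m)/v_p(pm)$, which proves (b). The coefficient of $X(n)$ in $w^{K-1}$ is $(1-\Omega(n)/K)\alpha(n)$, so summing (b) over $p$ proves (c).

For (a), choose a squarefree $n$ at random with probability $\prod_{p\mid n}s_p^2/\prod_p(1+s_p^2)$, and put $r=\Omega(n)$. The means of $r$ and $r(r-1)$ are at most $V$ and $V^2$. So the event $r\le K/2$ has probability at least $1-2V/K\ge\max(\frac12,e^{-4V/K})$. On this event,
$$\prod_{i<r}(1-i/K)^2\ge e^{-2r(r-1)/K}.$$
Jensen's inequality, conditional on the event, gives $Z\ge e^{-4V/K-4V^2/K}\prod_p(1+s_p^2)$. This implies (a). ∎

## 3. High moments

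In this section $1\le k\le\sqrt{\mathcal L}$ and $q=2k/(2k-1)\le2$. For a finite nonempty set $\mathcal P$ of primes, put
$$S=\sum_{p\in\mathcal P}\frac{X(p)}{\sqrt p},\qquad P=\sum_{p\in\mathcal P}\frac1p,\qquad\zeta_{\mathcal P}=\prod_{p\in\mathcal P}\Big(1-\frac{X(p)}{\sqrt p}\Big)^{-1}.$$

A *test pair of degree $d$* on $\mathcal P$ is a pair of series $G,H$ in the variables $X(p),\overline{X(p)}$, $p\in\mathcal P$, such that:

- $|G|^q\le H$ for all values of the $X(p)$ on the unit circle;
- each term of $G$ and $H$ contains at most $d$ conjugated factors;
- $\|G\|,\|H\|\le(\max\mathcal P)^{10d}$;
- $g=\mathbb E[\zeta_{\mathcal P}G]$ and $h=\mathbb EH$ are real and at least $1$.

Its *cost* is $d\log\max\mathcal P$. Its *gain* is $2k\log g-(2k-1)\log h$.

**Lemma 3.** Suppose that test pairs on disjoint sets of primes have total cost at most $\log(T/\mathcal L^5)$ and total gain $\mathcal G\ge0$. Then $M_k(T)\ge\frac12e^{\mathcal G}$.

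*Proof.* The products $G=\prod G_\nu$ and $H=\prod H_\nu$ are admissible. By Lemma 1 and independence, $\langle\zeta G\rangle=\prod g_\nu$ and $\langle H\rangle=\prod h_\nu$, up to negligible errors. Hölder's inequality gives
$$|\langle\zeta G\rangle|^{2k}\le\langle|\zeta|^{2k}\rangle\,\langle H\rangle^{2k-1}.$$
Now use (4). ∎

### 3.1. The smaller primes

**Lemma 4.** Suppose that all primes in $\mathcal P$ exceed $k^2$, that $P\le2$, and that $K\ge8k^2$ is an integer. Then there is a test pair of degree $K$ with gain at least
$$k^2P-O\Big(k^4\sum_{p\in\mathcal P}p^{-2}+\frac{k^4}K\Big).$$

*Proof.* Put $w=1+kS/K$, $a=\lfloor K-K/k\rfloor$ and $\vartheta=(a+K)q/(2K)$, so that $0<\vartheta\le1$. Take
$$G=w^a\overline w^K,\qquad H=\vartheta|w|^{2K}+1-\vartheta.$$
Then $|G|^q=|w|^{2K\vartheta}\le H$ by concavity. The norm condition holds because $\|w\|\le\max\mathcal P$. With $Z=\mathbb E|w|^{2K}$, we have $1\le h\le Z$.

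Next, $w^{\lfloor K/k\rfloor}\preceq e^S\preceq\zeta_{\mathcal P}$ and $a+\lfloor K/k\rfloor\ge K-1$. Hence $w^{K-1}\preceq\zeta_{\mathcal P}w^a$. This gives $g\ge1$ and, by Lemma 2(c), $g\ge(1-k^2P/K)Z$. The gain is therefore at least $\log Z-O(k^3/K)$, and Lemma 2(a) finishes the proof. ∎

### 3.2. Laguerre polynomials of prime sums

Let $L_n(u)=\sum_{j\le n}\binom nj(-u)^j/j!$. We use the following classical facts [Sz, §§5.1, 7.21]. The $L_n$ are orthonormal for $e^{-u}du$ on $[0,\infty)$, and $|L_n(u)|\le e^{u/2}$ there. They satisfy
$$uL_j=-(j+1)L_{j+1}+(2j+1)L_j-jL_{j-1},\tag{5}$$
$$\sum_{j\ge0}L_j(u)\frac{w^j}{j!}=e^w\mathcal J(uw),\qquad\text{where }\ \mathcal J(x)=\sum_{j\ge0}\frac{(-x)^j}{j!^2}.\tag{6}$$

We also need, for $n\ge1$ and $v\ge0$,
$$|L_n(4nv)|\le e^{2n}\max(1,v)^{4n}.\tag{7}$$
For $v\le2$ this follows from $|L_n(u)|\le e^{u/2}$, since $v-1\le2\log v$ on $[1,2]$. For $v\ge2$, the defining sum is at most $2^n(4nv)^n/n!\le(8ev)^n\le e^nv^{4n}$ in modulus.

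**Lemma 5.** Fix $A\ge1$, and let $n$ be large in terms of $A$. Let $Y=\sum\omega_pX(p)$ be a finite sum with $\sum\omega_p^2=1$ and $0<\omega_p\le n^{-3}$. Put $U=|Y|^2$. Then, for integers $0\le r\le A\sqrt n$,
$$\frac1{r+1}\ll_A\mathbb E\Big[L_n(U)^2\Big(\frac U{4n}\Big)^r\Big]\ll_A1.$$

*Proof.* We first treat the exponential distribution. Put $\mu_r=\int_0^\infty L_n(u)^2u^re^{-u}du$. Apply (5) in the orthonormal basis $(-1)^jL_j$. This expresses $\mu_r$ as a sum over walks of length $r$ from $n$ to $n$, in which the steps $+1,0,-1$ from $j$ have weights $j+1,\,2j+1,\,j$.

These weights lie between $(n-r)(1,2,1)$ and $(n+r)(1,2,1)$. The constant term of $(z+2+z^{-1})^r$ is $\binom{2r}r$. Hence
$$\frac{(4(n-r))^r}{2r+1}\le\mu_r\le(4(n+r))^r.\tag{8}$$
The lower bound holds for $r\le n$, and the upper bound for all $r$. So for $r\le A\sqrt n$, the ratio $\mu_r/(4n)^r$ satisfies the claimed bounds.

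We now compare the law of $U$ with $e^{-u}du$. Rotation invariance gives $\mathbb E[Y^a\overline Y^b]=0$ for $a\ne b$. Thus, if $z^2=w$,
$$\mathbb E\mathcal J(wU)=\mathbb Ee^{zY-z\overline Y}=\prod_p\mathcal J(\omega_p^2w).$$
By (6),
$$\sum_j\mathbb E[L_j(U)]\frac{w^j}{j!}=\prod_pe^{\omega_p^2w}\mathcal J(\omega_p^2w).$$
We have $e^x\mathcal J(x)=1+O(|x|^2)$ for $|x|\le1$, and $\sum\omega_p^4\le n^{-6}$. So the product is $O(1)$ on $|w|=n^3$, and Cauchy's estimate gives
$$\mathbb E[L_j(U)]\ll j!\,n^{-3j}.\tag{9}$$

Expand $L_n(u)^2u^r=\sum_{j\le3n}\nu_jL_j(u)$, so that $\nu_0=\mu_r$. Orthonormality, the bound $|L_j(u)|\le(1+u)^j$ and (8) give
$$|\nu_j|\le\sum_{i\le j}\binom ji\mu_{r+i}\le\big(4(n+r+j)\big)^r(21n)^j\le\big(4(n+r)\big)^r(60n)^j.$$
Combining this with (9) and $j!\le(3n)^j$, we obtain
$$\mathbb E[L_n(U)^2U^r]-\mu_r\ll\big(4(n+r)\big)^r\sum_{j\ge1}\Big(\frac{180}n\Big)^j\ll_A\frac{(4n)^r}n.$$
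Since $r\le A\sqrt n$, the lemma follows. ∎

### 3.3. The larger primes

**Proposition 6.** Fix $\delta,f\in(0,1]$, and let $k$ be large in terms of them. Suppose that all primes in $\mathcal P$ exceed $k^{13}$ and that $\delta/2\le P\le1$. Then there is a test pair with
$$\text{degree}=\tfrac12k^2f^2P+O(k),\qquad\text{gain}\ge k^2(2f-f^2)P-O(k\log k).$$
The implied constants may depend on $\delta$ and $f$.

*Proof.* Put $Y=S/\sqrt P$, $U=|Y|^2$, and
$$n=\lfloor k^2f^2P/4\rfloor,\qquad\lambda=\sqrt{4nP},\qquad m=\lfloor\lambda\rfloor,\qquad r=m+\lceil8n(q-1)\rceil.$$
Then $n\asymp k^2$, $\lambda=kfP+O(1)$, and $m\le r\ll k\ll\sqrt n$. The coefficients of $Y$ are at most $k^{-6}\le n^{-3}$, so Lemma 5 applies.

Write $\zeta_{\mathcal P}=e^{S+D}$, where $D=\sum_{p\in\mathcal P}\sum_{j\ge2}X(p)^j/(jp^{j/2})$. Then $\|D\|\le P\le1$. Define
$$G=e^{-D}L_n(U)^2\Big(\frac{\overline Y}{\sqrt{4n}}\Big)^m,\qquad H=e^{2+4n(q-1)}L_n(U)^2\Big(1+\Big(\frac U{4n}\Big)^r\Big).$$
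Applying (7) to $|L_n(U)|^{2(q-1)}$ and using $q\le2$, we find
$$|G|^q\le e^{2+4n(q-1)}L_n(U)^2\max\Big(1,\frac U{4n}\Big)^{8n(q-1)+m}\le H.$$

The series $e^{-D}$ has no conjugated factors, so we may take the degree to be $2n+r=\frac12k^2f^2P+O(k)$. With $p_*=\max\mathcal P$, we have $\|Y\|\le\sqrt{p_*}$ and $\|L_n(U)\|\le(1+p_*)^n$. This gives the norm condition.

In $g=\mathbb E[\zeta_{\mathcal P}G]$, the factors $e^{\pm D}$ cancel. By rotation invariance, only the term of degree $m$ in $e^S=e^{\sqrt PY}$ contributes. Lemma 5 and Stirling's formula give
$$g=\frac{\lambda^m}{m!}\,\mathbb E\Big[L_n(U)^2\Big(\frac U{4n}\Big)^m\Big]\gg\frac{e^\lambda}{k^{3/2}},\qquad h\asymp e^{4n(q-1)}.$$
Both exceed $1$ for large $k$. Since $(2k-1)(q-1)=1$, the gain is at least
$$2k\lambda-4n-O(k\log k)=k^2(2f-f^2)P-O(k\log k).\qquad∎$$

### 3.4. Proof of Theorem 1

Fix a small $\delta>0$, and take $k$ large in terms of $\delta$. The implied constants below are absolute. Put
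$$\ell=\frac{2(1-\sqrt\delta)\mathcal L}{k^2},\qquad J=\Big\lceil\frac3\delta\log\frac1\delta\Big\rceil,\qquad x_j=e^{j\delta},\qquad z=e^{x_{-J}\ell}.$$
Then $x_{-J}=1/x_J\le\delta^3$. If $c$ is small in terms of $\delta$, the hypothesis $k^2\log k\le c\mathcal L$ gives $z\ge k^{13}$. It also ensures that $T$ is large and $k\le\sqrt{\mathcal L}$.

*Primes up to $z$.* For $i\ge1$, consider the set
$$\{p>k^2:\ e^{-i}\log z<\log p\le e^{1-i}\log z\}.$$
By Mertens' theorem it has $P\le2$. When it is nonempty, apply Lemma 4 with $K=\lceil k^2i^2/\delta\rceil$. The total cost is $O(k^2\delta^{-1}\log z)=O(\delta^2\mathcal L)$. Since $\sum_{p>k^2}p^{-2}\ll1/(k^2\log k)$, the total gain is at least
$$k^2\Big(\sum_{k^2<p\le z}\frac1p-O(\delta)\Big)=k^2\Big(\log\frac{x_{-J}\ell}{2\log k}-O(\delta)\Big).\tag{10}$$

*Primes above $z$.* Let $f(x)=1/(1+x)$. For $-J<j\le J$, apply Proposition 6 with $f=f(x_j)$ to the set
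$$\{p:\ x_{j-1}\ell<\log p\le x_j\ell\}.$$
Each such set has $P=\delta+O(1/\log k)$, and the number of sets depends only on $\delta$. The sums over $j$ are Riemann sums in the variable $\log x$, with mesh $\delta$, for functions of total variation $O(1)$. The total cost is therefore at most
$$\frac{k^2\ell}2\Big(\int_0^\infty f(x)^2dx+O(\delta)\Big)=(1-\sqrt\delta)(1+O(\delta))\mathcal L.$$
The function $(2f-f^2)/x$ has primitive $\log\frac x{1+x}-\frac1{1+x}$. So the total gain is at least
$$k^2\Big(\int_{x_{-J}}^{x_J}(2f-f^2)\frac{dx}x-O(\delta)\Big)=k^2\Big(\log\frac1{x_{-J}}+1-O(\delta)\Big).\tag{11}$$

For small $\delta$, the combined cost is at most $(1-\frac12\sqrt\delta)\mathcal L\le\log(T/\mathcal L^5)$. By (10) and (11), the combined gain is at least
$$k^2\Big(\log\frac{e\mathcal L}{k^2\log k}-O(\sqrt\delta)\Big),$$
which is positive. Apply Lemma 3, and take $\delta$ small in terms of $\varepsilon$. ∎

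## 4. A weighted zero-density estimate

From now on all implied constants are absolute. Put
$$y=T^{1/10},\qquad\kappa=\tfrac12\log y,\qquad x=y^{1/100}=e^{\kappa/50}.$$
Zeros $\beta+i\gamma$ are counted with multiplicity.

**Proposition 7.** Let $B(s)=\sum_{n\le x}b(n)n^{-s}$ with $|b(n)|\le1$, and put $\mathcal B=1+\sum|b(n)|^2/n$. For all real $u$ and all $\eta>0$,
$$\sum_{\substack{\zeta(\beta+i\gamma)=0\\T\le\gamma\le2T,\ \beta>1/2+\eta}}|B(\tfrac12+u+i\gamma)|^2\ll\frac{\kappa\,x^{2|u|}}{\sinh(\kappa\eta)}\,T\mathcal B.$$

*Proof.* Fix a function $0\le W\le1$, equal to $1$ on $[0,1]$ and supported in $[-1,2]$, such that
$$W(v)=\int_{\mathbb R}\widehat W(\xi)e^{-i\xi v}d\xi,\qquad\widehat W(\xi)\ll e^{-|\xi|^{2/3}}.$$
For example, convolve the indicator of $[-\frac12,\frac32]$ with the uniform probability measures on $[-j^{-4/3}/8,\,j^{-4/3}/8]$ for all $j\ge1$. Define
$$\mathcal M(s)=\sum_d\frac{\mu(d)}{d^s}W\Big(\frac{\log d}{\log y}\Big),\qquad\mathcal E(s)=\zeta(s)\mathcal M(s)-1.$$
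Let $\theta(n)$ be the Dirichlet coefficients of $\zeta\mathcal M$. Then $|\theta(n)|\le d_2(n)$, $\theta(1)=1$, and $\theta(n)=0$ for $1<n\le y$.

**Step 1: an arithmetic bound.** We claim that
$$\sum_{r\le T^2}\frac{|(\theta*b)(r)|^2}r\ll\mathcal B.\tag{12}$$
We have $\theta=\int\widehat W(\xi)e_\xi\,d\xi$, where $e_\xi(d)=\prod_{p\mid d}(1-p^{-i\xi/\log y})$. Fix $\xi$, and put
$$R=2+|\xi|,\qquad\epsilon_p=\min\Big(1,\frac{R\log p}{\log y}\Big),\qquad\varrho(d)=\prod_{p\mid d}\frac{\epsilon_p}{\sqrt R},\qquad\tilde\varrho=1*\varrho.$$
Then $|e_\xi(p^j)|\le2\epsilon_p$ and $\tilde\varrho(p^j)=1+j\epsilon_p/\sqrt R$. Hence $\tilde\varrho(dm)\le\tilde\varrho(d)\tilde\varrho(m)$, and $\tilde\varrho(m)\le e^{\sqrt R}$ for $m\le y$. By Cauchy–Schwarz,
$$|(e_\xi*b)(r)|^2\le\tilde\varrho(r)\sum_{dm=r}\frac{|e_\xi(d)|^2}{\varrho(d)}|b(m)|^2.$$
Summing over $r$ gives
$$\sum_{r\le T^2}\frac{|(e_\xi*b)(r)|^2}r\le e^{\sqrt R}\,\mathcal B\prod_{p\le T^2}\Big(1+4\sqrt R\,\epsilon_p\sum_{j\ge1}\frac{1+j}{p^j}\Big)\le\mathcal B\,e^{O(\sqrt R\log R)}.$$
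Here we used $\sum_{p\le T^2}\epsilon_p/p\ll\log R$, which follows from Mertens' estimates on splitting at $y^{1/R}$. Minkowski's inequality and the decay of $\widehat W$ now give (12).

**Step 2: the critical line.** Write $\mathcal MB=\sum_{n\le y^3}a(n)n^{-s}$. Then $|a(n)|\le d_2(n)$ and $1*a=\theta*b$. For divisor-bounded Dirichlet polynomials of length at most $T^{1/2-\varepsilon}$, Balasubramanian, Conrey and Heath-Brown [BCH] proved a mean-square formula, which here reads
$$\frac1{4T}\int_0^{4T}|\zeta\mathcal MB(\tfrac12+it)|^2dt=\sum_{m,n}\frac{a(m)\overline{a(n)}}{[m,n]}\log\frac{c'T(m,n)}{[m,n]}+o(1),\tag{13}$$
with $c'=2e^{2\gamma_0-1}/\pi$. On the other hand, expanding the square gives
$$\sum_{r\le T^2}\frac{|(1*a)(r)|^2}r=\sum_{m,n}\frac{a(m)\overline{a(n)}}{[m,n]}\log\frac{e^{\gamma_0}T^2}{[m,n]}+o(1).\tag{14}$$
Put $c''=e^{\gamma_0}/c'$ and $\psi(l)=l\log(c''T/l)$. The main term of (14) minus that of (13) equals
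$$\sum_{m,n}\frac{a(m)\overline{a(n)}}{mn}\psi((m,n))=\sum_{d\le y^3}(\mu*\psi)(d)\Big|\sum_{m:\,d\mid m}\frac{a(m)}m\Big|^2.$$
This is nonnegative, because for $d\le y^3$,
$$(\mu*\psi)(d)=\phi(d)\Big(\log\frac{c''T}d-\sum_{p\mid d}\frac{\log p}{p-1}\Big)\ge\phi(d)\log\frac{c''T}{d^2}\ge0.$$
So (13) is $O(\mathcal B)$ by (12). Together with the mean value theorem for $B$, this gives
$$\int_0^{4T}|\mathcal EB(\tfrac12+it)|^2dt\ll T\mathcal B.$$

**Step 3: moving to the right.** Following [HB], put
$$\mathcal I(\sigma)=\int_{T/2}^{3T}\int_{\mathbb R}\Big|\mathcal E(s)B(s)\frac{s-1}se^{(s-i\tau)^2}\Big|^2dt\,d\tau,\qquad s=\sigma+it.$$
For a function that is holomorphic and rapidly decreasing in a vertical strip, the $L^2$ norm on the line $\Re s=\sigma$ is log-convex in $\sigma$ [Ga]. By Hölder's inequality in $\tau$, the function $\mathcal I$ is also log-convex.

Step 2 gives $\mathcal I(\frac12)\ll T\mathcal B$. The coefficients of $\mathcal EB$ are bounded by $d_3(n)$ and vanish for $n\le y$. So $\mathcal EB(\frac12+\eta+it)\ll y^{1-\eta}$ for $\eta\ge2$, and in particular $\mathcal I(\frac52)\ll Ty^{-2}$. Using convexity for $0\le\eta\le2$ and the pointwise bound for $\eta\ge2$, we get
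$$\int_{T-2}^{2T+2}|\mathcal EB(\tfrac12+\eta+it)|^2dt\ll T\mathcal B\,y^{-\eta}\qquad(\eta\ge0).$$
Apply this with $b(n)$ replaced by $b(n)(n/x)^\eta n^{iv}$, where $|v|\le1$. It yields
$$\int_{T-1}^{2T+1}|B(\tfrac12+it)|^2\,|\mathcal E(\tfrac12+\eta+it+iv)|^2dt\ll T\mathcal B\,(x^2/y)^\eta.\tag{15}$$

**Step 4: detecting zeros.** We use Selberg's lemma [Se, Lemma 14]. Put $v_0=\pi/(2\kappa)$. Suppose that $F$ is holomorphic on the half-strip $\Re s\ge\frac12$, $|\Im s-t|\le v_0$, and that $F(s)=1+O(e^{-2\kappa\Re s})$ as $\Re s\to\infty$. Then, summing over the zeros of $F$ in the half-strip,
$$\begin{aligned}\frac{2\pi}\kappa\sum\cos(\kappa(\gamma-t))\sinh(\kappa(\beta-\tfrac12))={}&\int_{-v_0}^{v_0}\cos(\kappa v)\log|F(\tfrac12+it+iv)|\,dv\\&+\sum_\pm\int_0^\infty\sinh(\kappa\eta)\log|F(\tfrac12+\eta+it\pm iv_0)|\,d\eta.\end{aligned}$$

Take $F=1-\mathcal E^2=\zeta\mathcal M(2-\zeta\mathcal M)$, for which $\log|F|\le|\mathcal E|^2$. All terms on the left are nonnegative. We keep only the zeros of $\zeta$ with $T\le\gamma\le2T$ and $|\gamma-t|\le1/\kappa$. Multiply by $|B(\frac12+it)|^2$, integrate over $[T-1,2T+1]$, and use (15). Since $x^2/y=e^{-49\kappa/25}$, we obtain
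$$\sum_{\substack{T\le\gamma\le2T\\\beta>1/2}}\sinh(\kappa(\beta-\tfrac12))\int_{-1/\kappa}^{1/\kappa}|B(\tfrac12+i\gamma+iv)|^2dv\ll T\mathcal B.\tag{16}$$

Finally, subharmonicity gives
$$|B(\tfrac12+u+i\gamma)|^2\le\kappa^2\int_{u-1/\kappa}^{u+1/\kappa}\int_{-1/\kappa}^{1/\kappa}|B(\tfrac12+u'+i\gamma+iv)|^2dv\,du'.$$
Apply (16) to $x^{-|u'|}B(s+u')$, whose coefficients are bounded by $|b(n)|$, and integrate over $u'$. This proves the proposition. ∎

## 5. Low moments: proof of Theorem 2

Let $1/\mathcal L\le k\le1$.

### 5.1. The weight

For $z>1$ and $j\ge1$, let $S_j=\sum X(p)/\sqrt p$, summed over the primes with $e^{-j}\log z<\log p\le e^{1-j}\log z$. By Mertens' theorem, the sum of $1/p$ over each such range is at most an absolute integer $C_0$.

Put $K_j=4C_0j^2$, and choose $z$ so that $\sum_{j\ge1}K_je^{1-j}\log z=\log x$. Then $\log z\asymp\mathcal L$. Define
$$S=\sum_jS_j,\qquad N_j=\Big(1+\frac{kS_j}{K_j}\Big)^{K_j},\qquad N=\prod_jN_j=\sum_{n\le x}\alpha(n)X(n).$$
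Put $Z=\mathbb E|N|^2\ge1$ and $N(s)=\sum\alpha(n)n^{1/2-s}$. Note that $0\le\alpha(n)\sqrt n\le k^{\Omega(n)}$.

Lemma 2(a) and independence give
$$\log Z\ge k^2\log\mathcal L-O(k^2).\tag{17}$$
Lemma 2(b) gives
$$\sum_n\alpha(n)^2\log n\le k^2Z\sum_{p\le z}\frac{\log p}p\ll k^2Z\log x.$$
It follows that Proposition 7 applies to
$$B(s)=\frac{N'(s)}{k\log x},\qquad\text{with }\mathcal B\ll Z.\tag{18}$$

### 5.2. The weighted mean of $\log|\zeta|$

We show that
$$\langle|N|^2\log|\zeta|\rangle\ge\mathbb E[|N|^2\Re S]-O(k^2Z).\tag{19}$$

Let $F(s)=N(s)N(1-s)\Psi(s)$, which equals $|N|^2\Phi$ on the critical line. Apply Cauchy's theorem to $F\log\zeta$ in the strip $\frac12\le\Re s\le2$. As in Littlewood's lemma, make horizontal cuts to the left of the zeros and of the pole. Taking real parts gives
$$\begin{aligned}\langle|N|^2\log|\zeta|\rangle={}&\Re\int_{\mathbb R}F(2+it)\log\zeta(2+it)\,dt\\&+2\pi\sum_{\beta>1/2}\int_{1/2}^\beta\Re F(\sigma+i\gamma)\,d\sigma-2\pi\int_{1/2}^1\Re F(\sigma)\,d\sigma.\end{aligned}$$
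The last term is negligible by (3).

In the first term, expand $\log\zeta$ and move each term back to the critical line. By Lemma 1, up to a negligible error, the result is
$$\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\log n}\,\mathbb E[X(n)|N|^2]\ge\mathbb E[|N|^2\Re S].$$
The inequality holds because every term is nonnegative.

It remains to treat the zeros. Those with $\gamma\notin[T,2T]$ contribute negligibly, by (3). For the other $O(T\mathcal L)$ zeros, we use (2) to replace $\Psi(\sigma+i\gamma)$ by $\Phi(\gamma)$. Since $|N(s)|\le x$ for $0\le\Re s\le1$, the total error is $O(T^{-1/2})$, which is $O(k^2Z)$.

For $s=\frac12+\eta+i\gamma$, we have $N(1-s)=\overline{N(\frac12-\eta+i\gamma)}$. The inequality $\Re(a\overline b)\ge-\frac14|a-b|^2$ and Cauchy–Schwarz therefore give
$$\Re\big(N(s)N(1-s)\big)\ge-\frac\eta2\int_{-\eta}^\eta|N'(\tfrac12+u+i\gamma)|^2du.$$
Recall that $0\le\Phi(\gamma)\ll1/T$. By Proposition 7 and (18), the negative part of the remaining sum over zeros is
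$$\begin{aligned}&\ll\frac1T\int_0^{1/2}\eta\int_{-\eta}^\eta\sum_{\substack{T\le\gamma\le2T\\\beta>1/2+\eta}}|N'(\tfrac12+u+i\gamma)|^2\,du\,d\eta\\&\ll k^2Z\int_0^\infty\frac{\kappa^3\eta^2e^{\kappa\eta/25}}{\sinh(\kappa\eta)}\,d\eta\ \ll\ k^2Z.\end{aligned}$$
This proves (19).

### 5.3. Conclusion

Since $\log|1+w|^2\le2\Re w+|w|^2$, we have pointwise
$$\log|N|^2\le2k\Re S+k^2\sum_j\frac{|S_j|^2}{K_j}.$$
Also $N_jS_j\preceq e^{2S_j}$, so $\mathbb E|N_jS_j|^2\le\mathbb E|e^{2S_j}|^2\le e^{4C_0}$. By independence and $\mathbb E|N_j|^2\ge1$, this gives $\mathbb E|NS_j|^2\ll Z$. As $\sum1/K_j\ll1$, Lemma 1 yields
$$\langle|N|^2\log|N|^2\rangle\le2k\,\mathbb E[|N|^2\Re S]+O(k^2Z).\tag{20}$$

Put $Z'=\langle|N|^2\rangle$, which differs negligibly from $Z$. Apply Jensen's inequality to $|\zeta|^{2k}/|N|^2$ with the probability measure $|N|^2\Phi\,dt/Z'$:
$$\log\langle|\zeta|^{2k}\rangle\ge\log Z'+\frac{2k\langle|N|^2\log|\zeta|\rangle-\langle|N|^2\log|N|^2\rangle}{Z'}.$$
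On inserting (19) and (20), the terms $\mathbb E[|N|^2\Re S]$ cancel. By (17),
$$\log\langle|\zeta|^{2k}\rangle\ge k^2\log\mathcal L-O(k^2).$$
Since $\mathcal L^{-2}\le k^2$, Theorem 2 follows from (4). ∎
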